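\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\ch}{\mathsf C}
\newcommand{\fp}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Periodic waves of 1D NLS as unique minimizers]{Periodic waves of 1D nonlinear Schr\"odinger equations as unique energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
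We minimize the energy of the 1D nonlinear Schr\"odinger equation with nonlinearity $b|\psi|^{2\sigma}\psi$ at fixed mass and momentum, among functions with a given period and Floquet multiplier. First, we prove that the minimizer is unique up to symmetries, and that every periodic wave, real or complex, is such a minimizer. This holds for all defocusing powers, and for focusing powers $\sigma\le(5+\sqrt{57})/8$. Second, we show that uniqueness fails for all larger mass-subcritical focusing powers. In the cubic case, our results prove a conjecture of Gustafson, Le Coz and Tsai on snoidal waves, and give the orbital stability of all focusing periodic waves without the non-degeneracy hypothesis of Gallay and H\u{a}r\u{a}gu\c{s}.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\psi_t+\psi_{xx}+b|\psi|^{2\sigma}\psi=0,\qquad \psi:\R\times\R\to\mathbb C,
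\end{equation}
with $\sigma>0$ and $b\ne0$. The cubic equation corresponds to $\sigma=1$. In the \emph{defocusing} case $b<0$ we allow any power. In the \emph{focusing} case $b>0$ we assume throughout that $\sigma<2$. For $T>0$ and $\theta\in\R$, we work in the space
\[
H^\theta_T=\{u\in H^1_{\mathrm{loc}}(\R):u(x+T)=e^{i\theta}u(x)\}.
\]
In this space \eqref{eq:nls} is globally well-posed (see \cite{Ca03}; a Galilean transformation reduces to $\theta=0$), and its flow preserves
\begin{gather*}
\cM(u)=\frac12\int_0^T|u|^2dx,\qquad \cP(u)=\frac12\Im\int_0^T\bar uu_x\,dx,\\
\cE(u)=\frac12\int_0^T\big(|u_x|^2-F(|u|^2)\big)dx,\qquad F(\rho)=\frac{b\rho^{\sigma+1}}{\sigma+1}.
\end{gather*}
The function $e^{-iat}w(x)$ solves \eqref{eq:nls} when
\begin{equation}\label{eq:ode}
w''+aw+b|w|^{2\sigma}w=0.
\end{equation}
We call \emph{periodic wave} a solution of \eqref{eq:ode} whose modulus is periodic and not constant. Its \emph{period} is the fundamental period of $|w|$. For $\sigma=1$ the real periodic waves are rescalings of the Jacobi functions $\cn$, $\dn$ ($b>0$) and $\sn$ ($b<0$), but most periodic waves have a non-trivial phase. We want to compare periodic waves with the solutions of
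\begin{equation}\label{eq:min}
\min\{\cE(u):u\in H_T^\theta,\ \cM(u)=m,\ \cP(u)=p\},\qquad m>0,\ p\in\R.
\end{equation}

For the cubic equation, the \emph{local} theory is due to Angulo \cite{An07} for $\dn$, and to Gallay and H\u{a}r\u{a}gu\c{s} \cite{GaHa07} in general. The latter prove that each defocusing wave is orbitally stable in its own space $H^\theta_T$. In the focusing case they need a sign condition on a determinant, which they check in certain regimes and numerically otherwise. Integrability gives stability in more regular spaces, including for subharmonic perturbations \cite{BoDeNi11,GaPe15,DeUp20}. For general nonlinearities, stability criteria in terms of the Hessian of an action integral were obtained in \cite{BMR16,AuRo22}. They were evaluated in the small amplitude and long wavelength limits in \cite{BMR20,AuRo22}.

The \emph{global} question was raised by Gustafson, Le Coz and Tsai \cite{GLT17}. For $\sigma=1$, they proved that $\cn$ is the unique energy minimizer at fixed mass among anti-periodic functions, and that $\dn$ or a constant plays this role among periodic functions. They conjectured \cite[Conjecture 3.7]{GLT17} that $\sn$ is the unique solution of \eqref{eq:min} for $b<0$, $\theta=\pi$, $p=0$. Kfoury and Le Coz \cite{KfLe24} extended several of the arguments of \cite{GLT17} to other nonlinearities. Kfoury, Le Coz and Tsai \cite{KLT25} then considered \eqref{eq:min} for all $\theta$ and $p$, again with $\sigma=1$. They observed numerically that complex periodic waves are minimizers.

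Our first main result settles these questions, and does not require the equation to be cubic. Set
\[
\sigma_*=\frac{5+\sqrt{57}}8=1.5687\ldots
\]
In what follows, uniqueness is understood up to translation and phase shift.

\begin{theorem}\label{thm:1}
Assume $b<0$, or $b>0$ and $\sigma\le\sigma_*$. For all $T,m>0$ and $\theta,p\in\R$, problem \eqref{eq:min} has a unique minimizer. It is either a plane wave or of the form $e^{icx}w(x)$, where $c\in\R$ and $w$ is a periodic wave of period $T$. Conversely, every function $e^{icx}w(x)$ of this form is the minimizer for its own values of $\theta$, $m$ and $p$.
\end{theorem}

Proposition~\ref{prop:precise} says which wave is the minimizer for each value of the parameters. Our second result is that the range of powers is optimal.

\begin{theorem}\label{thm:2}
Assume $b>0$ and $\sigma_*<\sigma<2$. For each $T>0$ there is $m>0$ such that \eqref{eq:min} with $\theta=p=0$ has both a constant and a non-constant minimizer.
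\end{theorem}

In the anti-periodic setting of \cite{GLT17}, the threshold $\sigma_*$ plays no role.

\begin{theorem}\label{thm:3}
Assume $b<0$, or $b>0$ and $\sigma<2$. For $\theta=\pi$, $p=0$ and all $T,m>0$, the minimizer of \eqref{eq:min} is unique, and up to a phase it is a real sign-changing wave of period $T$. If $b>0$, the same holds without the momentum constraint.
\end{theorem}

For $\sigma=1$, this wave is a rescaled $\sn$ if $b<0$, and a rescaled $\cn$ if $b>0$ \cite[Lemmas 2.1, 2.2]{GLT17}. So Theorem~\ref{thm:3} proves \cite[Conjecture 3.7]{GLT17}, and extends \cite[Theorem 1.1]{GLT17} to all subcritical powers. (Our $T$ is the half-period of \cite{GLT17}.)

\begin{corollary}\label{cor:stab}
The minimizers in Theorems~\ref{thm:1} and~\ref{thm:3} are orbitally stable in $H_T^\theta$. In particular, every periodic wave of the focusing cubic equation is orbitally stable in the energy space with its own period and Floquet multiplier.
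\end{corollary}

This removes the hypothesis of \cite{GaHa07}, although our statement is qualitative while the estimate there is linear in the size of the perturbation.

We now outline the proof. A reflection argument, in the spirit of Lopes \cite{Lo96} and Mari\c{s} \cite{Ma09}, shows that the modulus of a minimizer has at most one bump per period. The main task is then to show that a wave is determined by its period, its mass, and its Floquet exponent in the frame where its momentum vanishes. As in the local theory \cite{GaHa07,BMR16}, this leads to a Hessian. Here it is a quadratic form on polynomials of degree at most two, whose entries are finite-part integrals. Such an integral is negative when the integrand lies below its chord, and this lets us exhibit a negative plane without computing the Hessian. In the focusing case we compare each complex wave with the positive wave having the same extreme amplitudes. For positive waves, the Mellin transform of the period is a quotient of Gamma functions, and the threshold $\sigma_*$ comes from Stirling's formula.

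Section~\ref{sec:prelim} parametrizes the periodic waves. Real waves are studied in Section~\ref{sec:real}, and complex waves in Section~\ref{sec:complex}. The results stated above are proved in Section~\ref{sec:var}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Divided Differences}

We write $f[x_0,\dots,x_j]$ for divided differences. By the Hermite--Genocchi formula, this is the integral of $f^{(j)}(\sum\lambda_ix_i)$ over the standard simplex. Let $k=\sigma-1$. For $0\le\rho_1<\rho_2$ we define
\[
\Delta=\rho_2-\rho_1,\qquad t=\frac{\rho-\rho_1}\Delta,\qquad \Pi=(\rho-\rho_1)(\rho_2-\rho)=\Delta^2t(1-t),
\]
and
\[
S(\rho)=|F|[\rho_1,\rho_2,\rho],\qquad n(\rho)=\rho S(\rho).
\]
For a function $f$ of $\rho$ we write $f_i=f(\rho_i)$. We also set $t_1=1-t$ and $t_2=t$, and call $\ch f=t_1f_1+t_2f_2$ the \emph{chord} of $f$.

We have
\begin{equation}\label{eq:S}
S(\rho)=|b|\sigma\int_0^1\!\!\int_0^1\xi^k\,v\,dv\,d\eta,\qquad \xi=(1-v)\rho_1+v\big(\eta\rho_2+(1-\eta)\rho\big).
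\end{equation}
So $S$ is nondecreasing if $\sigma\ge1$ and decreasing if $\sigma<1$. Moreover
\begin{equation}\label{eq:S12}
S_1=|b|\sigma\int_0^1(1-\eta)(\rho_1+\Delta\eta)^kd\eta,\qquad S_2=|b|\sigma\int_0^1\eta(\rho_1+\Delta\eta)^kd\eta.
\end{equation}
With $H(\rho)=\rho|F(\rho)|$, Leibniz' rule gives
\begin{equation}\label{eq:n}
n(\rho)=H[\rho_1,\rho_2,\rho]-|F|[\rho_1,\rho_2].
\end{equation}
Hence $n$ is increasing, and it is convex if $\sigma\ge1$. It is continuous in $(\rho_1,\rho_2,\rho)\in[0,\infty)^3$, it vanishes at $\rho=0$, and $n\le C\rho_2^\sigma$ on $[0,\rho_2]$.

\begin{lemma}\label{lem:concave}
Let $\rho_1>0$. If $\sigma<1$, then $1/S$ is concave on $[0,\rho_2]$. If $1\le\sigma\le11/7$, then $S^2$ is concave on $[0,\rho_2]$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ be the mean for the probability measure proportional to $\xi^kv\,dv\,d\eta$, and let $X=v(1-\eta)/\xi$. Then $S'/S=k\,\mathbb EX$ and $S''/S=k(k-1)\mathbb EX^2$. For $-1<k<0$ we get
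\[
S\,(1/S)''=2k^2(\mathbb EX)^2-k(k-1)\mathbb EX^2\le k(k+1)\mathbb EX^2\le0.
\]

Let $k\ge0$. For fixed $v$, $\xi$ is affine and nondecreasing in $\eta$, and $X$ decreases to $0$ with $\partial_\eta X=-\mathrm{const}\cdot\xi^{-2}$. The conditional density of $X$ is thus proportional to $\xi^{k+2}$, so it is nonincreasing on $(0,\infty)$. The law of $X$ is therefore a mixture of uniform laws on intervals $(0,L)$, whence $(\mathbb EX)^2\le\frac34\mathbb EX^2$. It follows that
\[
\frac{(S^2)''}{2S^2}\le k\Big(\frac{7k}4-1\Big)\mathbb EX^2\le0\qquad\text{for }k\le\frac47.\qedhere
\]
\end{proof}

\subsection{Classification of Periodic Waves}

Let $w$ solve \eqref{eq:ode} and let $\rho=|w|^2$. The quantities $J=\Im(\bar ww')$ and $E=|w'|^2+a\rho+F(\rho)$ are constant, and
\begin{equation}\label{eq:Q}
(\rho')^2=4Q(\rho),\qquad \rho''=2Q'(\rho),\qquad Q(\rho)=\rho\big(E-a\rho-F(\rho)\big)-J^2.
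\end{equation}
For $r\ge0$ we set
\[
R=r+\operatorname{sgn}(b)\,n,\qquad \cW=\{(\rho_1,\rho_2,r):0\le\rho_1<\rho_2,\ r\ge0,\ R>0\text{ on }[\rho_1,\rho_2]\}.
\]
The condition on $R$ means $(\rho_1,r)\ne(0,0)$ if $b>0$, and $r>n_2$ if $b<0$.

\begin{lemma}\label{lem:class}
Up to translation, phase shift and conjugation, periodic waves correspond bijectively to points of $\cW$, through
\begin{equation}\label{eq:data}
w(0)=\sqrt{\rho_1},\qquad w'(0)=i\sqrt{r\rho_2},\qquad a=r-F[\rho_1,\rho_2].
\end{equation}
The range of $|w|^2$ is $[\rho_1,\rho_2]$, and $J^2=r\rho_1\rho_2$, $Q=\Pi R$. If $T$ is the period and $f$ is continuous, then, with $t=\sin^2(\phi/2)$,
\begin{equation}\label{eq:avg}
\int_0^Tf(\rho)\,dx=\int_{\rho_1}^{\rho_2}\frac{f\,d\rho}{\sqrt Q}=\int_0^\pi\frac{f\,d\phi}{\sqrt R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $[\rho_1,\rho_2]$ be the range of $\rho$, with the minimum at $x=0$. The symmetries give the first two conditions in \eqref{eq:data} for a unique $r\ge0$. Then $Q(\rho_2)=0$ gives the third, and
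\[
E-a\rho-F=r(\rho_1+\rho_2-\rho)+\Pi F[\rho_1,\rho_2,\rho],
\]
so that $Q=\Pi R$. A multiple zero of $Q$ is an equilibrium of $\rho''=2Q'(\rho)$, which a non-constant solution cannot reach. Hence $R>0$ on $[\rho_1,\rho_2]$. The converse and \eqref{eq:avg} follow from \eqref{eq:Q}.
\end{proof}

For a wave of period $T$ we write $M=\int_0^T\rho\,dx=2\cM(w)$. There are three kinds of waves.
\begin{itemize}
\item \emph{Sign-changing waves}: $\rho_1=0$. They are real up to a phase, and satisfy $w(x+T)=-w(x)$. We set $\Theta=\pi$.
\item \emph{Positive waves}: $r=0$. They exist only for $b>0$, and satisfy $w(x+T)=w(x)$. We set $\Theta=0$.
\item \emph{Complex waves}: $\rho_1>0$ and $r>0$. Their parameters form a connected open set $\Omega\subset\R^3$.
\end{itemize}
A complex wave satisfies $w(x+T)=e^{i\Phi}w(x)$, where
\begin{equation}\label{eq:Phi}
\Phi=J\int_0^T\frac{dx}\rho=\int_0^\pi\sqrt{\frac rR}\;\frac{\sqrt{\rho_1\rho_2}}\rho\,d\phi,\qquad\text{while}\quad\int_0^\pi\frac{\sqrt{\rho_1\rho_2}}\rho\,d\phi=\pi.
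\end{equation}
For such a wave we set
\begin{equation}\label{eq:Theta}
\Theta=\Phi-\frac{JT^2}M=JD,\qquad D=\int_0^T\frac{dx}\rho-\frac{T^2}M=\min_{c\in\R}\int_0^T\frac{(1-c\rho)^2}\rho\,dx>0.
\end{equation}
In all three cases, the function
\[
u_w(x)=e^{-iJTx/M}w(x)
\]
belongs to $H_T^\Theta$, and it is the only function $e^{icx}w$ with zero momentum.

Finally, the quantity
\[
N=|b|M^\sigma T^{2-\sigma}
\]
is invariant under the scaling $w\mapsto\lambda^{1/\sigma}w(\lambda\,\cdot)$. It is also invariant when $w$ is multiplied by a constant and $b$ is changed accordingly.

\subsection{Finite-Part Integrals}

Consider a wave with $\rho_1>0$, and define
\[
\cI(Z)=\int_{\rho_1}^{\rho_2}(Z-\ch Z)\,\Pi^{-3/2}d\rho,\qquad \fp f=\cI(fR^{-3/2}).
\]
The functional $\cI$ is linear. We will often use that
\begin{equation}\label{eq:mono}
Z\le\tilde Z\ \text{ with equality at }\rho_1,\rho_2\quad\Longrightarrow\quad \cI(Z)\le\cI(\tilde Z).
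\end{equation}
In particular, $\cI(Z)\le0$ if $Z$ lies below its chord.

A variation of $(a,E,J^2)$ changes $Q$ by a polynomial $q$ of degree at most two, with $\delta(J^2)=-q(0)$. If $f$ is analytic on $(0,\infty)$, the corresponding derivative is
\begin{equation}\label{eq:der}
\delta\int_0^Tf(\rho)\,dx=-\tfrac12\fp{fq}.
\end{equation}
To see this, write \eqref{eq:avg} as half the integral of $fQ^{-1/2}$ on a fixed loop around $[\rho_1,\rho_2]$, and differentiate. The loop integral of $\Pi^{-3/2}$ times an affine function is zero, by decay at infinity. So we may subtract the chord of $fqR^{-3/2}$ and collapse the loop onto the interval.

\section{Real Waves}\label{sec:real}

\subsection{Sign-Changing Waves}

For $b>0$, the next statement is a one-dimensional case of a result of Noris, Tavares and Verzini \cite{NTV14} on the Dirichlet problem.

\begin{proposition}\label{prop:sign}
Given $T$ and $M$, there is at most one sign-changing wave.
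\end{proposition}

\begin{proof}
By scaling, it is enough to show that $N$ is strictly decreasing in $r$ when $\rho_1=0$ and $\rho_2=1$. By \eqref{eq:avg}, $T$ and $M$ are strictly decreasing in $r$. This settles the case $b>0$, where $\sigma<2$.

If $b<0$, write $N=|b|(M/T)^\sigma T^2$. The quotient $M/T$ is the mean of $\rho$ for the weight $(r-n)^{-1/2}d\phi$. For $r<r'$ the ratio $(r'-n)/(r-n)$ increases with $\rho$, so this mean decreases with $r$.
\end{proof}

\subsection{Positive Waves}

The monotonicity of the period along this family is known \cite{Ya13}. We need the finer monotonicity of $N$.

\begin{proposition}\label{prop:pos}
Let $b>0$. Modulo scaling, the positive waves form a smooth curve with parameter $y\in(0,\infty)$, along which $N(0^+)=2\pi^2/\sigma$ and $N(\infty)=\infty$.
\begin{itemize}
\item[(i)] If $\sigma\le\sigma_*$, then $N'(y)>0$ for all $y$. Moreover, for each positive wave, $\fp{\rho\ell^2}<0$ for every affine function $\ell\not\equiv0$.
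\item[(ii)] If $\sigma_*<\sigma<2$, then $N'(y)<0$ for small $y$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to an inequality for the period.}
Let $\gamma=\sigma+1$ and normalize $b=\gamma$. Positive waves have $Q=\rho(\omega\rho-\rho^\gamma-\eps)$, with $\omega=-a>0$ and $\eps=-E>0$. By \eqref{eq:der},
\[
2T_\eps=\fp\rho,\qquad 2M_\eps=-2T_\omega=\fp{\rho^2},\qquad -2M_\omega=\fp{\rho^3}.
\]
By scaling we may evaluate everything at $\omega=1$, where Euler's relations read
\[
\sigma T_\omega=-\tfrac\sigma2T-\gamma\eps T_\eps,\qquad \sigma M_\omega=(1-\tfrac\sigma2)M-\gamma\eps M_\eps.
\]
They give
\begin{equation}\label{eq:det}
\fp\rho\fp{\rho^3}-\fp{\rho^2}^2=4(T_\omega M_\eps-T_\eps M_\omega)=-\frac{2TM}\sigma\,\partial_\eps\log N.
\end{equation}

The function $\rho-\rho^\gamma$ attains its maximum $\eps_0=\sigma\gamma^{-\gamma/\sigma}$ at $\rho_*=\gamma^{-1/\sigma}$. We set $\eps=\eps_0e^{-y}$ with $y>0$, and write $'=d/dy$. As $y\to0$, \eqref{eq:avg} gives $T\to T_0=\pi\sqrt{2/\sigma}$ and $M\to\rho_*T_0$. Thus $N\to2\pi^2/\sigma$. Integrating $\sigma M_\eps=\frac\sigma2T+\gamma\eps T_\eps$ from $\eps_0$, we find
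\[
\sigma M=\eps\Big(\gamma T+\big(1+\tfrac\sigma2\big)V\Big),\qquad V(y)=\int_0^ye^{z}\,T(y-z)\,dz.
\]
As $y\to\infty$, $\eps V$ increases and $T\to\infty$ by Fatou's lemma. Hence $N\to\infty$.

Substituting these expressions in $\sigma TM_\eps+(2-\sigma)MT_\eps$, we obtain
\begin{equation}\label{eq:dN}
-TM\,\partial_\eps\log N=\frac{2\gamma}\sigma\Big(T'(T+\beta V)-\tau_0T^2\Big),\qquad \beta=\frac{4-\sigma^2}{4\gamma},\quad\tau_0=\frac{\sigma^2}{4\gamma}.
\end{equation}
By \eqref{eq:det}, part (i) will follow from
\begin{equation}\label{eq:goal}
T'>0\qquad\text{and}\qquad T'(T+\beta V)>\tau_0T^2.
\end{equation}

\emph{Step 2: a series for the period.}
For $s>0$, Fubini's theorem and two Beta integrals give
\begin{align*}
\eps_0^s\int_0^\infty e^{-sy}T\,dy&=\int_0^{\eps_0}\eps^{s-1}T\,d\eps
=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)}\int_0^1\rho^{s-1}(1-\rho^\sigma)^{s-\frac12}d\rho\\
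&=\frac{\sqrt\pi\,\Gamma(s)\Gamma(s/\sigma)}{\sigma\,\Gamma(\gamma s/\sigma+\frac12)}.
\end{align*}
Binet's formula \cite[\S12.31]{WW} and the duplication formula yield
\begin{align*}
\Gamma(z)&=\sqrt{2\pi}\,z^{z-\frac12}e^{-z}\exp\Big(\int_0^\infty\varphi(y)e^{-zy}dy\Big),&\varphi(y)&=\sum_{j\ge1}\frac2{y^2+4\pi^2j^2},\\
\Gamma(z+\tfrac12)&=\sqrt{2\pi}\,z^{z}e^{-z}\exp\Big(-\int_0^\infty\chi(y)e^{-zy}dy\Big),&\chi(y)&=\frac1{y^2}\Big(1-\frac{y/2}{\sinh(y/2)}\Big).
\end{align*}
Therefore
\[
\int_0^\infty e^{-sy}T\,dy=\frac{T_0}s\exp\Big(\int_0^\infty e^{-sy}g\,dy\Big),\qquad g(y)=\varphi(y)+\sigma\varphi(\sigma y)+\frac\sigma\gamma\chi\Big(\frac{\sigma y}\gamma\Big).
\]
Jensen's inequality for $\varphi$, and the bounds $1-x^2/6\le x/\sinh x\le(1+x^2/6)^{-1}$ for $\chi$, give
\[
\frac1{1+y^2/60}\le12\varphi(y)\le1,\qquad \frac1{1+y^2/24}\le24\chi(y)\le1.
\]
In particular $0<g\le\tau$, where
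\[
\tau=g(0)=\frac\gamma{12}+\frac\sigma{24\gamma},\qquad \tau-\tau_0=\frac{2+5\sigma-4\sigma^2}{24\gamma}.
\]
Thus $\tau\ge\tau_0$ exactly when $\sigma\le\sigma_*$. By uniqueness of the Laplace transform,
\begin{equation}\label{eq:series}
T=T_0\sum_{j\ge0}\frac{1*g^{*j}}{j!},\qquad T'=T_0\sum_{j\ge1}\frac{g^{*j}}{j!}>0,
\end{equation}
where $*$ is convolution on $[0,\infty)$ and $1*g^{*0}=1$. At $y=0$, the bracket in \eqref{eq:dN} equals $(\tau-\tau_0)T_0^2$. This proves (ii).

\emph{Step 3: proof of \eqref{eq:goal}.}
Let $\sigma\le\sigma_*$. Since $\sigma_*<11/7$, we have
\[
\tau_0\le\tau\le\tfrac14,\qquad\beta\ge\tfrac17,\qquad g\ge\tau G,\quad\text{where }G(y)=\frac1{1+y^2/24}.
\]
As $G$ is decreasing, the first two terms of \eqref{eq:series} give $T'\ge T_0\tau G(1+\tau yG/2)$. Next, $g^{*j}\le\tau\,(1*g^{*(j-1)})$ gives $T'\le\tau T$. Hence $T\le T_0e^{\tau y}$ and $V\ge\frac43(e^{3y/4}-1)T$. Since $(1+\tau yG/2)e^{-\tau y}$ decreases with $\tau$, we get
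\[
\frac{T'(T+\beta V)}{\tau T^2}\ge G\Big(1+\frac{yG}8\Big)\Big(\frac{17}{21}e^{-y/4}+\frac4{21}e^{y/2}\Big).
\]
The Taylor coefficients of the last factor are positive from order three on. So this factor is at least $P_0=1-\frac3{28}y+\frac{11}{224}y^2$, and it remains to check that $GP_0(1+yG/8)>1$. We have
\[
1-GP_0=yG\Big(\frac3{28}-\frac{5y}{672}\Big),
\]
so the desired inequality is equivalent to $GP_0>\frac67-\frac{5y}{84}$. Since $GP_0\ge1-\frac3{28}yG$, it suffices that $9yG<12+5y$. This follows from $yG\le y$ if $y<3$, and from $yG\le\sqrt6$ if $y\ge3$.
\end{proof}

\section{Complex Waves}\label{sec:complex}

The goal of this section is the following result.

\begin{theorem}\label{thm:diffeo}
Assume $b<0$, or $b>0$ and $\sigma\le\sigma_*$. Then $\Psi=(T,M,\Theta)$ is a diffeomorphism from $\Omega$ onto $(0,\infty)^2\times(0,\pi)$.
\end{theorem}

\subsection{A Quadratic Form}

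Fix a point of $\Omega$. The zeros $\rho_1,\rho_2$ of $Q$ are simple, so $(a,E,J^2)$ are local coordinates. Tangent vectors are thus identified with polynomials $q=\delta Q$ of degree at most two. On this three-dimensional space we define
\[
B(q,\tilde q)=\fp{\frac{q\tilde q}\rho}+\frac D{J^2}\,q(0)\tilde q(0).
\]
By \eqref{eq:der}, $\delta T=-\frac12B(q,\rho)$ and $\delta M=-\frac12B(q,\rho^2)$. When both vanish,
\[
\delta\Theta=D\,\delta J+J\,\delta\!\int_0^T\frac{dx}\rho=-\frac J2B(q,1).
\]
Hence $d\Psi$ is invertible if $B$ is non-degenerate. Clearly $B(\Pi,\Pi)>0$. So \emph{it suffices to find a plane on which $B$ is negative definite}.

Let $\lambda$ be any affine function with $\lambda(0)=q(0)$. By \eqref{eq:Theta} and \eqref{eq:avg},
\[
Dq(0)^2\le\int_0^T\frac{\lambda^2}\rho\,dx=\fp{\frac{\lambda^2Q}\rho}.
\]
Therefore
\begin{equation}\label{eq:Z}
B(q,q)\le\cI(Z),\qquad Z=\frac1{\rho\sqrt R}\Big(\frac{q^2}R+\frac{\lambda^2\Pi}{r\rho_1\rho_2}\Big).
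\end{equation}
Our test polynomials depend linearly on a pair $(h_1,h_2)\in\R^2\setminus\{0\}$. They are built from
\[
h=h_1(1-t)^2+h_2t^2,\qquad h^*=\frac{h_1\rho_2(1-t)-h_2\rho_1t}\Delta.
\]
Expanding, one finds that $h^*(0)=h(0)$ and
\begin{equation}\label{eq:id}
\frac1\rho\Big(h^2+\frac{(h^*)^2\,\Pi}{\rho_1\rho_2}\Big)=\frac{h_1^2}{\rho_1}(1-t)^3+\frac{h_2^2}{\rho_2}t^3.
\end{equation}

\subsection{The Defocusing Case}

\begin{proposition}\label{prop:defoc}
If $b<0$, then $B(h,h)<0$.
\end{proposition}

\begin{proof}
Take $q=h$ and $\lambda=h^*$, and let $z_i=h_i/\rho_i$. Since $R/r=1-\rho S/r$, \eqref{eq:id} gives
\[
Z=R^{-3/2}\Big(\rho_1z_1^2(1-t)^3+\rho_2z_2^2t^3-\frac{\rho_1\rho_2S}r\,t(1-t)\big(z_1(1-t)-z_2t\big)^2\Big).
\]
The function $R$ is decreasing. If $\sigma\ge1$ it is also concave, so $R\ge(1-t)R_1$ and
\[
Z\le\rho_1z_1^2R_1^{-3/2}(1-t)^{3/2}+\rho_2z_2^2R_2^{-3/2}t^3<\ch Z\qquad(0<t<1).
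\]
This concludes the proof in that case.

Let now $\sigma<1$. We use
\[
\big(z_1(1-t)-z_2t\big)^2\ge\big(1-\tfrac t3\big)z_1^2(1-t)^2-t(3-t)z_2^2,
\]
together with $\rho_1S\le n<r$ and $t^3+t^2(1-t)(3-t)=t(1-(1-t)^3)$. With $\hat R=R/R_1$ and $\zeta=\rho_2St/r$, we get
\begin{equation}\label{eq:Zdef}
Z\le\frac{\rho_2z_2^2}{R_2^{3/2}}\,t\big(1-(1-t)^3\big)+\frac{\rho_1z_1^2}{R_1^{3/2}}\,\frac{(1-t)^3}{\hat R^{3/2}}\Big(1-\big(1-\tfrac t3\big)\zeta\Big),
\end{equation}
with equality at the endpoints. The function $t(1-(1-t)^3)$ lies strictly below its chord. For the second term we claim that
\begin{equation}\label{eq:claim}
\zeta\ge1-\hat R,\qquad \hat R\ge(1-t)\kappa(t),\qquad \kappa(t)=\int_0^1\frac{\eta\,d\eta}{\eta+(1-\eta)t}=\frac{1-t+t\log t}{(1-t)^2}.
\end{equation}

By Lemma~\ref{lem:concave}, the function $n[\rho_1,\rho]/S(\rho)=1-\rho_1S_1\cdot(1/S)[\rho_1,\rho]$ is nondecreasing. Hence $n-n_1\le t(n_2-n_1)S/S_2$. Since $r>n_2$, it follows that
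\[
1-\hat R=\frac{n-n_1}{r-n_1}\le\frac{\rho_2St\,(n_2-n_1)}{n_2(r-n_1)}\le\zeta.
\]
Next, $r>n_2$ gives $\hat R\ge(n_2-n)/(n_2-n_1)=(1-t)\,n[\rho,\rho_2]/n[\rho_1,\rho_2]$. By \eqref{eq:n} and the Hermite--Genocchi formula,
\[
n[\rho,\rho_2]=\mathrm{const}\int_0^1\eta f\big(\eta+(1-\eta)t\big)d\eta,\qquad f(\eta)=\int_0^1(\rho_1+\Delta v\eta)^kv^2dv.
\]
Since $k>-1$, the function $\eta f(\eta)$ is increasing. So the integrand is at least $\eta f(\eta)\cdot\eta/(\eta+(1-\eta)t)$, which is a product of nondecreasing functions of $\eta$. Chebyshev's integral inequality gives $n[\rho,\rho_2]\ge\kappa(t)\,n[\rho_1,\rho_2]$, and \eqref{eq:claim} is proved.

By \eqref{eq:claim}, the second term in \eqref{eq:Zdef} is at most $\rho_1z_1^2R_1^{-3/2}(1-t)^{3/2}K(t)$, with equality at the endpoints, where
\[
K=\tfrac t3\,\kappa^{-3/2}+(1-t)\big(1-\tfrac t3\big)\kappa^{-1/2}.
\]
Since $\int_0^1t^{-3/2}\big(1-(1-t)^{-1/2}\big)dt=-2$, we have
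\[
\Delta^2\,\cI\big((1-t)^{3/2}K\big)=\int_0^1t^{-3/2}(K-1)\,dt-2.
\]
As $\frac12\le\kappa\le1$, we have $\kappa^{-3/2}\le2\sqrt2$ and, by convexity, $\kappa^{-1/2}\le1+\frac56(1-\kappa)$. Thus
\[
K-1\le\frac{2\sqrt2-4}3\,t+\frac{t^2}3+\frac{5t}6\Big(\frac{\log(1/t)}{1-t}-1\Big).
\]
Consequently
\[
\int_0^1t^{-3/2}(K-1)\,dt\le\frac{4\sqrt2-8}3+\frac29+\frac56\Big(\frac{\pi^2}2-2\Big)<1.9.
\]
By \eqref{eq:mono}, $\cI(Z)<0$.
\end{proof}

\subsection{The Focusing Case}

We will compare the wave $(\rho_1,\rho_2,r)$ with the positive wave $(\rho_1,\rho_2,0)$. Let
\[
Y=S\sqrt n=\sqrt\rho\,S^{3/2},\qquad \Lambda=\ch Y/Y.
\]
For the positive wave $R=n$, so Proposition~\ref{prop:pos}(i) says that
\begin{equation}\label{eq:face}
\cI(\ell^2/Y)<0\quad\text{for every affine }\ell\not\equiv0,\qquad\text{if }\sigma\le\sigma_*.
\end{equation}
The comparison requires that $Y$ does not fall much below its chord.

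\begin{lemma}\label{lem:Lambda}
If $\sigma\le11/7$, then on $[\rho_1,\rho_2]$
\[
\textup{(a)}\quad(\Lambda-1)\sqrt{nn_2}\le2n_1(1-t),\qquad\qquad\textup{(b)}\quad\Lambda\le\frac{2\sqrt n}{\sqrt n+\sqrt{n_1}}.
\]
\end{lemma}

\begin{proof}
\emph{The case $\sigma\le1$.} We show that $\Lambda\le1$, which implies both bounds. For $\sigma=1$ this is the concavity of $\sqrt\rho$. For $\sigma<1$, the formula $\rho^\sigma=\mathrm{const}\int_0^\infty\rho s^{\sigma-1}(s+\rho)^{-1}ds$ gives
\[
S(\rho)=\mathrm{const}\int_0^\infty\frac{s^{\sigma+2}}{(s+\rho_1)(s+\rho_2)(s+\rho)}\,\frac{ds}s.
\]
The integrand is log-concave in $(\log s,\log\rho)$. Marginals of log-concave functions are log-concave \cite{Pr73}, so $\log Y$ is a concave function of $\log\rho$. Hence $Y\ge Y_1(\rho/\rho_1)^\delta$, where $\delta$ is chosen so that equality holds at $\rho_2$. We have $\delta\le\frac12$ because $S$ decreases. If $\delta\ge0$, this lower bound is concave, and so $Y\ge\ch Y$.

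With $d=\log(\rho_2/\rho_1)$, it remains to check that $S_2/S_1\ge e^{-d/3}$. By \eqref{eq:S12}, $S_2/S_1$ increases with $k$. So it is at least its value for $k=-1$, which is $(e^d-1-d)/(de^d-e^d+1)$. Finally,
\[
e^{d/3}(e^d-1-d)-(de^d-e^d+1)=\sum_{j\ge5}\Big(\frac{4^j-1-3j}{3^j}-j+1\Big)\frac{d^j}{j!}>0.
\]

\emph{The case $1<\sigma\le11/7$.} By homogeneity we may assume $\rho_2=S_2=1$. We write $\rho_1=\alpha^2$ and
\[
\Sigma=\ch(S^2)=A+(1-A)\rho.
\]
Since $S$ increases, $A\le1$. By Lemma~\ref{lem:concave}, $S^2\ge\Sigma$ on $[\rho_1,1]$ and $A\ge S(0)^2$. Now $S(0)=|F|[0,\rho_1,\rho_2]=\frac{|b|\sigma}{\sigma+1}\int_0^1(\rho_1+\Delta\eta)^kd\eta$. The weight $(\rho_1+\Delta\eta)^k$ is $\eta^k$ times a decreasing function, so \eqref{eq:S12} gives
\[
\frac{S_2}{S(0)}\le(\sigma+1)\frac{\int_0^1\eta^{k+1}d\eta}{\int_0^1\eta^kd\eta}=\sigma.
\]
Therefore
\[
\Sigma\ge S_1^2\ge A\ge\sigma^{-2}>\tfrac25\qquad\text{on }[\rho_1,1].
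\]
Let $\tilde Y=\sqrt\rho\,\Sigma^{3/4}$. Then $\tilde Y\le Y$, with equality at the endpoints.

We prove (a). The function $s=\rho\Sigma'/\Sigma$ is nondecreasing with values in $[0,1]$, and $\rho^2\tilde Y''/\tilde Y=-\frac14+\frac34s-\frac3{16}s^2$. So $\tilde Y$ is concave and then convex, where either part may be empty. Set
\[
d=\Delta\tilde Y'(1)-(1-Y_1)=\tfrac14-\tfrac12\alpha^2-\tfrac34S_1^2+\alpha S_1^{3/2},\qquad d_+=\max(d,0).
\]
The function $\ch Y-\tilde Y-d_+(1-t)$ is nonpositive on the convex part, where $\tilde Y$ lies above its tangent at $1$. On the concave part this function is convex and nonpositive at both ends. Hence it is nonpositive everywhere, and
\[
(\Lambda-1)\sqrt n=\frac{\ch Y-Y}S\le\frac{d_+(1-t)}{S_1}.
\]
As $n_1=\alpha^2S_1$ and $n_2=1$, it suffices to show that $d\le2\alpha^2S_1^2$. Maximizing over $\alpha$,
\[
d-2\alpha^2S_1^2\le\frac{S_1^3}{2+8S_1^2}-\frac{3S_1^2-1}4.
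\]
The right side is nonpositive when $S_1^{-4}+S_1^{-2}+2S_1^{-1}\le12$. This holds because $S_1^2\ge\frac25$ and $\frac{25}4+\frac52+\sqrt{10}<12$.

We prove (b). The Cauchy--Schwarz inequality, used twice, gives
\[
(\ch Y)^4\le\rho^2\big(\ch(S^3)\big)^2\le\rho^2\,\Sigma\,\ch(S^4).
\]
Since $Y^4\ge\rho^2\Sigma^3$, we deduce that
\[
\Lambda^4-1\le\frac{t(1-t)(1-S_1^2)^2}{\Sigma^2}=\Big(1-\frac{\rho_1}\rho\Big)\frac{(1-A)\rho}\Sigma\,\frac{1-\Sigma}\Sigma\le1-\frac{\rho_1}\rho.
\]
Here we used $\Sigma\ge\rho$, $1-A\le\frac35$ and $(1-\Sigma)/\Sigma\le\frac32$. As $S$ increases,
\[
\Lambda-1\le\frac14\Big(1-\frac{\rho_1}\rho\Big)\le\frac{n-n_1}{4n}\le\frac{\sqrt n-\sqrt{n_1}}{\sqrt n+\sqrt{n_1}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:foc}
Let $b>0$ and $\sigma\le\sigma_*$. Set $\ell=t_1S_1h_1+t_2S_2h_2$ and $q=rh+\rho\ell$. Then $B(q,q)<0$.
\end{proposition}

\begin{proof}
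Take $\lambda=rh^*$ and let $\mu_i=h_i^2/\rho_i$. Since $R=r+\rho S$, the Cauchy--Schwarz inequality gives $q^2/R\le rh^2+\rho\ell^2/S$, with equality at the endpoints. By \eqref{eq:Z}, \eqref{eq:id} and \eqref{eq:mono},
\[
B(q,q)\le\cI(\tilde Z),\qquad \tilde Z=\frac1{\sqrt R}\Big(r\sum_it_i^3\mu_i+\frac{\ell^2}S\Big).
\]
Let $c=\sqrt{n_1/R_1}$. We show that $W=\tilde Z-c\,\ell^2/Y$ lies below its chord. By \eqref{eq:face}, this gives $B(q,q)\le c\,\cI(\ell^2/Y)<0$.

Set $\nu=\sqrt{n/n_1}$ and $\zeta=\sqrt{R/R_1}$. Then $1\le\zeta\le\nu$ and $c\sqrt{R/n}=\zeta/\nu$. By Cauchy--Schwarz again,
\[
\frac{\ell^2}S\le\frac{\ch Y}S\sum_i\frac{t_iS_i^2h_i^2}{Y_i}=\Lambda\sum_it_i\mu_i\sqrt{nn_i}.
\]
Also $W_i=\mu_i(\sqrt{R_i}-c\sqrt{n_i})$. Multiplying by $\sqrt R$, we see that $W\le\ch W$ follows from
\begin{equation}\label{eq:star}
rt_i^2+\Big(1-\frac\zeta\nu\Big)\Lambda\sqrt{nn_i}\le\sqrt{RR_i}-\frac\zeta\nu\sqrt{nn_i},\qquad i=1,2.
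\end{equation}

Let $i=2$. Since $\sqrt{RR_2}\ge r+\sqrt{nn_2}$, it is enough that
\[
(1-\zeta/\nu)(\Lambda-1)\sqrt{nn_2}\le r(1-t^2).
\]
This follows from Lemma~\ref{lem:Lambda}(a), because $\zeta/\nu\ge(1+r/n_1)^{-1/2}\ge1-r/(2n_1)$.

Let $i=1$. The right side of \eqref{eq:star} equals $r\zeta$. From $R=r+n$ we get $n_1(\nu^2-\zeta^2)=r(\zeta^2-1)$, so the left side equals $rt_1^2+\Lambda r(\zeta^2-1)/(\nu+\zeta)$. It is thus enough that $\Lambda\le(\nu+\zeta)/(1+\zeta)$. Since $1\le\zeta\le\nu$, this quotient is at least $2\nu/(1+\nu)$, and Lemma~\ref{lem:Lambda}(b) concludes the proof.
\end{proof}

\subsection{Global Invertibility}

\begin{lemma}\label{lem:compact}
Consider a sequence in $\Omega$ along which $(T,M)$ converges in $(0,\infty)^2$. Along a subsequence, either it converges in $\Omega$, or $\Theta\to0$, or $\Theta\to\pi$.
\end{lemma}

\begin{proof}
If $b>0$, then $r\le R\le r+C\rho_2^\sigma$, so \eqref{eq:avg} gives
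\[
T\le\pi r^{-1/2},\qquad M\ge\tfrac\pi2\rho_2(r+C\rho_2^\sigma)^{-1/2}.
\]
As $\sigma<2$, both $r$ and $\rho_2$ are bounded. If $b<0$, then $R$ is decreasing, so $T\le\pi R_2^{-1/2}$ and, by Chebyshev's inequality, $M/T\ge\rho_2/2$. Hence $\rho_2$ and $r=R_2+n_2$ are bounded.

We may therefore assume that $(\rho_1,\rho_2,r)$ converges. The limit of $\rho_2$ is positive, because $\rho_2\ge M/T$. If $\rho_1$ and $\rho_2$ have the same limit, then $D\to0$ while $J$ is bounded, so $\Theta\to0$.

Otherwise, the solutions \eqref{eq:data} converge locally uniformly to a solution with periodic, non-constant modulus. By Lemma~\ref{lem:class}, the limit point is in $\cW$. If it is not in $\Omega$, then $J\to0$ and there are two cases. If the limit wave is positive, then $D$ is bounded and $\Theta\to0$. If it is sign-changing, then $r/R$ converges uniformly in $\phi$ to a continuous function equal to $1$ at $\phi=0$. The measures $\sqrt{\rho_1\rho_2}\,\rho^{-1}d\phi$ in \eqref{eq:Phi} have mass $\pi$ and concentrate at $\phi=0$. Thus $\Phi\to\pi$, and so $\Theta\to\pi$.
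\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffeo}]
By Propositions~\ref{prop:defoc} and~\ref{prop:foc}, $\Psi$ is a local diffeomorphism, hence an open map. We know that $\Theta>0$. Suppose that $\Theta\ge\pi$ at some point. By openness, the supremum of $\Theta$ on the level set of $(T,M)$ through this point exceeds $\pi$. By Lemma~\ref{lem:compact} this supremum is attained, which contradicts openness.

So $\Psi$ maps $\Omega$ into $(0,\infty)^2\times(0,\pi)$, and as such it is proper by Lemma~\ref{lem:compact}. It is therefore a covering map. Since $\Omega$ is connected and the target is simply connected, $\Psi$ is a diffeomorphism.
\end{proof}

\section{Variational Characterizations and Orbital Stability}\label{sec:var}

\subsection{The Minimization Problem}

Multiplication by $e^{icx}$ maps $H_T^\theta$ onto $H_T^{\theta+cT}$. It preserves $\cM$, and changes $\cP$ into $\cP+c\cM$ and $\cE$ into $\cE+2c\cP+c^2\cM$. The minimizers of \eqref{eq:min} are thus $e^{ipx/m}$ times the minimizers with zero momentum and Floquet exponent
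\[
\vartheta\in(-\pi,\pi],\qquad\vartheta\equiv\theta-pT/m\pmod{2\pi}.
\]

\begin{lemma}\label{lem:structure}
Problem \eqref{eq:min} has a minimizer. If $p=0$, every minimizer is either constant or, up to translation and phase shift, equal to $u_w$ or $\overline{u_w}$ for a wave $w\in\cW$ with period $T$ and $M=2m$.
\end{lemma}

\begin{proof}
We may assume $p=0$. The constraint set is not empty, since it contains the extension of any real function in $H^1_0(0,T)$ with mass $m$. Minimizing sequences are bounded in $H^1(0,T)$; for $b>0$ this follows from the Gagliardo--Nirenberg inequality and $\sigma<2$. The functionals $\cM$, $\cP$ and $\int F(|u|^2)$ are continuous for weak $H^1$ convergence. Hence a minimizer $u$ exists.

If $\cM'(u)=u$ and $\cP'(u)=-iu_x$ are linearly dependent over $\R$, then $u$ is a plane wave. It is constant because $\cP(u)=0$. Otherwise, the Lagrange multiplier rule gives $u=e^{icx}w$, where $c\in\R$ and $w$ solves \eqref{eq:ode} for some $a\in\R$. In particular, every minimizer is $C^2$. If $|w|$ is constant, then $u$ is again a plane wave, hence a constant. So we may assume that $w$ is a periodic wave, of period $T/j$ for an integer $j\ge1$.

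Suppose $j\ge2$. Choose $x_0$ with $\rho'(x_0)\ne0$, where $\rho=|u|^2$, and let $x_1=x_0+T/j$. Then $|u(x_0)|=|u(x_1)|>0$. Define $v\in H^\theta_T$ by
\[
v(x)=\frac{u(x_0)}{\overline{u(x_1)}}\,\overline{u(x_0+x_1-x)}\quad\text{on }[x_0,x_1],\qquad v=u\quad\text{on }[x_1,x_0+T].
\]
The two pieces match at $x_0$ and $x_1$. Reflection combined with conjugation preserves the densities of mass, momentum and energy. So $v$ is a minimizer, and therefore $C^2$. But the left and right derivatives of $|v|^2$ at $x_1$ are $-\rho'(x_0)$ and $\rho'(x_0)$. This contradiction shows that $j=1$. The condition $\cP(u)=0$ then determines $c$.
\end{proof}

\subsection{Identification of the Minimizers}

\begin{proposition}\label{prop:precise}
Assume $b<0$, or $b>0$ and $\sigma\le\sigma_*$. Up to translation and phase shift, the only minimizer of \eqref{eq:min} is $e^{ipx/m}u$, where $u$ is as follows.
\begin{itemize}
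\item[(i)] If $0<|\vartheta|<\pi$, let $w=\Psi^{-1}(T,2m,|\vartheta|)$. Then $u=u_w$ for $\vartheta>0$, and $u=\overline{u_w}$ for $\vartheta<0$.
\item[(ii)] If $\vartheta=\pi$, then $u$ is the only sign-changing wave of period $T$ and mass $m$.
\item[(iii)] If $\vartheta=0$ and $b(2m)^\sigma T^{2-\sigma}\le2\pi^2/\sigma$, then $u=\sqrt{2m/T}$.
\item[(iv)] If $\vartheta=0$ and $b(2m)^\sigma T^{2-\sigma}>2\pi^2/\sigma$, then $u$ is the only positive wave of period $T$ and mass $m$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:diffeo}, complex waves have $0<\Theta<\pi$. So the candidates in Lemma~\ref{lem:structure} are complex waves if $0<|\vartheta|<\pi$, and sign-changing waves if $\vartheta=\pi$. If $\vartheta=0$, they are constants or positive waves. Statements (i) and (ii) follow from Theorem~\ref{thm:diffeo} and Proposition~\ref{prop:sign}.

By Proposition~\ref{prop:pos}(i) and scaling, there is no positive wave of period $T$ and mass $m$ in case (iii), and there is exactly one in case (iv). Finally, consider the constant $\sqrt{2m/T}$ and the real perturbation $\cos(2\pi x/T)$, with the mass renormalized. The second variation of the energy has the sign of
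\[
(2\pi/T)^2-2\sigma b\,(2m/T)^\sigma.
\]
This is negative in case (iv), so the constant is not a minimizer there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The first part is contained in Proposition~\ref{prop:precise}. Conversely, let $w\in\cW$ have period $T$. Then $e^{icx}w$ and its conjugate have $|\vartheta|=\Theta$, so they are the functions described in (i), (ii) or (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For $b<0$ this is Proposition~\ref{prop:precise}(ii). Let $b>0$. For a complex wave we have $R>r$, so \eqref{eq:Phi} and \eqref{eq:Theta} give
\begin{equation}\label{eq:small}
0<\Theta<\Phi<\pi.
\end{equation}
By Lemma~\ref{lem:structure}, a minimizer with $\theta=\pi$ and $p=0$ is therefore a sign-changing wave of period $T$. It is unique by Proposition~\ref{prop:sign}.

Now drop the momentum constraint. A minimizer $u$ exists as before, and it solves \eqref{eq:ode}. It is not a plane wave: the multiple of $\cos(\pi x/T)$ with mass $m$ has no more kinetic energy, and a strictly larger $\int F(|u|^2)$ by Jensen's inequality. Since $u$ also solves \eqref{eq:min} with $p=\cP(u)$, Lemma~\ref{lem:structure} shows that it is a periodic wave of period $T$. By \eqref{eq:small}, only sign-changing waves of period $T$ belong to $H^\pi_T$. We conclude again by Proposition~\ref{prop:sign}.
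\end{proof}

\subsection{Failure of Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $T$ and take $\theta=p=0$. By Lemma~\ref{lem:structure} and \eqref{eq:small}, every minimizer is a constant or a positive wave of period $T$. Let $I$ be the set of masses for which the constant is a minimizer. It is closed in $(0,\infty)$, since competitors can be multiplied by constants close to $1$. It contains all small masses, because $\inf_yN(y)>0$ by Proposition~\ref{prop:pos}. It is bounded, by the second variation computed in the proof of Proposition~\ref{prop:precise}.

Let $\bar m=\max I$, and let $m_j$ decrease strictly to $\bar m$. For the mass $m_j$ there is a minimizer which is a positive wave $w_j$. Its parameter $y_j$ satisfies $N(y_j)=b(2m_j)^\sigma T^{2-\sigma}$. Since $N(\infty)=\infty$, we may assume that $y_j\to y\in[0,\infty)$. If $y=0$, then $N(y_j)$ decreases strictly to $N(0^+)$, which contradicts Proposition~\ref{prop:pos}(ii).

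So $y>0$, and $w_j$ converges in $C^1$ to a positive wave $w$ of period $T$ and mass $\bar m$. Passing to the limit in $\cE(w_j)\le\cE(\sqrt{2m_j/T})$, we see that $w$ is a minimizer for the mass $\bar m$. The constant is one too, since $\bar m\in I$.
\end{proof}

\subsection{Orbital Stability}

We call $u\in H_T^\theta$ \emph{orbitally stable} if for every $\eps>0$ there is $\delta>0$ with the following property. Any solution $\psi$ of \eqref{eq:nls} in $H_T^\theta$ with $\|\psi(0)-u\|_{H^1(0,T)}<\delta$ satisfies
\[
\sup_{t\in\R}\ \inf_{\alpha,y\in\R}\|\psi(t)-e^{i\alpha}u(\cdot-y)\|_{H^1(0,T)}<\eps.
\]

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
We follow Cazenave and Lions \cite{CaLi82}. Suppose that the minimizer $u$ is not stable. By the conservation laws, there are $v_j\in H_T^\theta$ which stay at a positive distance from the orbit of $u$, and such that $(\cM,\cP,\cE)(v_j)\to(\cM,\cP,\cE)(u)$. As in Lemma~\ref{lem:structure}, a subsequence converges weakly to some $v$ with the mass and momentum of $u$, and with $\cE(v)\le\cE(u)$. Then $v$ is a minimizer, so it lies on the orbit of $u$. Moreover $\cE(v_j)\to\cE(v)$, so the convergence is strong in $H^1(0,T)$. This is a contradiction.
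\end{proof}

\end{document}
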